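\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bmu}{\pmb{\mu}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A short proof of the first-order expansion of the time constant\\ in Bernoulli first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge, or each vertex, of $\Z^d$ passage time $0$ with probability $\epsilon$ and passage time $1$ otherwise. Basdevant, Gou\'er\'e and Th\'eret showed that the time constant equals $\|z\|_1-C\gamma(z)\epsilon^{1/d_1}+o(\epsilon^{1/d_1})$ as $\epsilon\to0$. Here $d_1$ is the number of non-zero coordinates of $z$, $\gamma(z)$ is the geometric mean of their absolute values, and $C>0$ depends only on $d_1$, $d$ and the model. We give a short proof that treats edges and vertices at once. It consists of a deletion rule that orients a geodesic, one geometric series, and a comparison between two scales of the lattice.
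\end{abstract}

\section{Introduction and main results}

\paragraph{Background on first-passage percolation.}
First-passage percolation, which goes back to Hammersley and Welsh \cite{HW}, studies the distances generated by random weights on a graph. Accounts of the theory can be found in \cite{ADH,Kesten}. On $\Z^d$ these distances grow linearly, at a rate that can almost never be computed. This note concerns a regime in which the rate can be expanded: all weights equal $1$, apart from a small density of zeros.

\paragraph{The bond model on $\Z^d$.}
Let $d\ge2$ and $\epsilon\in(0,1)$. Each nearest-neighbor edge of $\Z^d$ is \emph{open} with probability $\epsilon$, independently of the others. A step along an open edge takes time $0$, and any other step takes time $1$. Write $\bT_\epsilon(x,y)$ for the least time taken by a path from $x$ to $y$. The \emph{time constant} at $z\in\R^d$ is
\begin{equation}\label{e:mu}
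\bmu_\epsilon(z)=\lim_{n\to\infty}\frac1n\,\E\big[\bT_\epsilon(0,\lfloor nz\rfloor)\big],
\end{equation}
where integer parts are taken in each coordinate. The limit exists because, by the triangle inequality, $n\mapsto\E[\bT_\epsilon(0,\lfloor nz\rfloor)]+d$ is subadditive. It is also the almost sure limit of $\bT_\epsilon(0,\lfloor nz\rfloor)/n$, see \cite{Kesten}, but we only use \eqref{e:mu}.

\paragraph{Earlier work on $\epsilon\mapsto\bmu_\epsilon(z)$.}
This map is continuous \cite{CK,Kesten}. Kubota and Takei \cite{KT} showed that it is Lipschitz on compact subintervals of $(0,p_c)$, where $p_c$ is the bond percolation threshold. Its first-order behavior at $0$ was determined by Basdevant, Gou\'er\'e and Th\'eret \cite{BGT}, whose introduction reviews the bounds known before. In \cite{BGT2} the same authors study a continuum analogue, built on a Boolean model and an arbitrary $\ell^p$ norm, by different methods.

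\paragraph{Main result.}
For $z\in\R^d\setminus\{0\}$, let $d_1(z)$ count the non-zero coordinates of $z$, and put
\[
d_2(z)=d-d_1(z),\qquad \gamma(z)=\prod_{j:\,z_j\ne0}|z_j|^{1/d_1(z)}.
\]
We give a new proof of the main theorem of \cite{BGT}.

\begin{theorem}[\cite{BGT}]\label{t:bond}
There are constants $\bC(d_1,d_2)\in(0,\infty)$, indexed by $d_1\ge1$ and $d_2\ge0$, such that for every $d\ge2$ and every non-zero $z\in\R^d$,
\[
\lim_{\epsilon\to0}\frac{\|z\|_1-\bmu_\epsilon(z)}{\epsilon^{1/d_1(z)}}=\bC(d_1(z),d_2(z))\,\gamma(z).
\]
\end{theorem}

\paragraph{The site model on $\Z^d$.}
Here it is the vertices that are open independently with probability $\epsilon$. A step takes time $0$ if it starts from an open vertex, and time $1$ otherwise. The passage time $T_\epsilon$ and the time constant $\mu_\epsilon$ are then defined as above. As in \cite{BGT}, bold letters distinguish the bond model from the site model.

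\begin{theorem}[\cite{BGT}]\label{t:site}
Theorem \ref{t:bond} holds for $\mu_\epsilon$ in place of $\bmu_\epsilon$, with other constants $C(d_1,d_2)\in(0,\infty)$.
\end{theorem}

Our proof expresses the constants as suprema over finite boxes, see \eqref{e:C}. The remaining statements of \cite{BGT} follow from this formula.

\begin{prop}[\cite{BGT}]\label{p:constants}
For $d_1\ge1$ and $d_2\ge0$,
\[
d_1^{1/d_1}\le\frac{\bC(d_1,d_2)}{C(d_1,d_2)}\le(d_1+d_2)^{1/d_1}.
\]
Moreover $C(2,0)=2$, and hence $\bC(2,0)=2^{3/2}$.
\end{prop}

\paragraph{Strategy of the proof and organization of the paper.}
Like \cite{BGT}, we compare the time $G$ saved by a geodesic with the best score $S$ of an oriented chain of open edges or vertices. The definition of $S$ and the easy inequality $S\le G$ come from that paper. So does the use of exponential weights in a union bound over sequences of open sites.

The hard part of \cite{BGT} is the converse inequality. There, paths are first confined behind their endpoint. A geodesic is then cut into a monotone skeleton and excursions, and a union bound is run over six families of variables under several constraints. The constant is obtained from a semi-continuous Poisson model, and the bond case needs a second pass through the argument. We replace all this with three steps.
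\begin{enumerate}
\item A geodesic can be oriented by deleting some of its open edges or vertices. Its backward steps pay for all the deletions, except for one per \emph{tie}, that is, per coincidence between coordinates of two consecutive ones. Thus $G\le S+N$, where $N$ counts the ties (Lemma \ref{l:delete}).
\item A single geometric series bounds $G$ and shows that $N$ is negligible (Lemma \ref{l:series}).
\item A chain of blocks lifts to a chain with the same score. So any finite box, at any density, gives a lower bound in the limit $\epsilon\to0$, in every direction with the same zero coordinates (Lemma \ref{l:scale}). This yields both the existence of the limit and the factor $\gamma(z)$.
\end{enumerate}
The third step is a lattice counterpart of the Poisson scaling used in \cite{BGT}. It is also close in spirit to the monotonicity after rescaling that gives existence of limits in \cite{BGT2}.

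Section \ref{s:proof} proves the two theorems and relies on no outside result. Section \ref{s:constants} proves Proposition \ref{p:constants}.

\section{Proof of Theorems \ref{t:bond} and \ref{t:site}}\label{s:proof}

\subsection{Setting and notations}

Fix $d_1\ge1$ and $d_2\ge0$, and let $d=d_1+d_2$. By the symmetries of the lattice we may take $z\in(0,\infty)^{d_1}\times\{0\}^{d_2}$. The coordinates $j\le d_1$ are called \emph{horizontal} and the others \emph{vertical}, and likewise for edges and steps. We write $x\prec y$ if $x_j<y_j$ for all $j\le d_1$, and we set $\cH=\{1,2,\dots\}^{d_1}\times\{0\}^{d_2}$. The positive and negative parts of a number $m$ are $m^+$ and $m^-$.

In this section regular letters stand for either model. A \emph{cell} is an edge in the bond model and a vertex in the site model. A step \emph{uses} the edge it crosses, respectively the vertex it leaves. In both models, the time taken by a path is its length minus the number of its steps that use an open cell.

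The \emph{base} of the edge $\{y,y+e_l\}$ is $y$, where $e_1,\dots,e_d$ is the canonical basis. The base of a vertex is the vertex itself. Each point is the base of at most $d$ cells. The \emph{shadow} of a cell is its projection on the vertical coordinates, which is a vertex or an edge of $\Z^{d_2}$.

We study the gains
\[
G_\epsilon(x)=\|x\|_1-T_\epsilon(0,x)\ge0,\qquad
g_\epsilon(z)=\|z\|_1-\mu_\epsilon(z)=\lim_{n\to\infty}\frac1n\E\big[G_\epsilon(\lfloor nz\rfloor)\big].
\]
Finally, let $\rho(\epsilon)=-\log(1-\epsilon)$, so that $\rho(\epsilon)\sim\epsilon$ as $\epsilon\to0$.

\subsection{An oriented model}

\subsubsection{The model}

Let $x\in\cH$, and let $w=(w(1),\dots,w(p))$ be a sequence of $p\ge0$ cells with bases $y(1),\dots,y(p)$. Put $y(0)=0$ and $y(p+1)=x$. The \emph{increments} of $w$ are
\[
u(i)=y(i)-y(i-1),\qquad 1\le i\le p+1.
\]
A \emph{tour} of $w$ is a path $(v_0,\dots,v_m)$ from $0$ to $0$ in $\Z^{d_2}$ that goes through the shadows of $w(1),\dots,w(p)$ in order. Precisely, there must be times $s_1\le t_1\le\dots\le s_p\le t_p$ such that $t_i-s_i\le1$ and $\{v_{s_i},v_{t_i}\}$ is the shadow of $w(i)$. Let $V(w)$ be the least length of a tour, so that $V=0$ when $d_2=0$.

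The quantity $V(w)$ depends only on the shadows, and it cannot increase when a cell is deleted. Since a tour visits the projections of the bases in order,
\begin{equation}\label{e:V}
V(w)\ge\sum_{i=1}^{p+1}\sum_{j>d_1}|u(i)_j|.
\end{equation}

We call $w$ a \emph{chain to $x$} if its cells are open and $0\prec y(1)\prec\dots\prec y(p)\prec x$. Its \emph{score} is $p-V(w)$, and $S_\epsilon(x)$ is the largest score of a chain to $x$. The empty sequence is a chain, so $0\le S_\epsilon(x)\le x_1$.

\begin{lemma}\label{l:easy}
For all $x\in\cH$, $S_\epsilon(x)\le G_\epsilon(x)$.
\end{lemma}

\begin{proof}
Take a chain $w$ and a shortest tour of it. We build a path from $0$ to $x$ whose vertical steps follow the tour and whose horizontal steps all go forward.

For $i=1,\dots,p$ in turn, follow the tour up to time $s_i$, and then move forward to the horizontal coordinates of $y(i)$. If $w(i)$ is a vertical edge, the next step of the tour crosses it. If it is a horizontal edge, cross it forward; this does not overshoot $y(i+1)$, because $y(i)\prec y(i+1)$. If it is a vertex, the next step of the path uses it. At the end, complete the tour and move forward to $x$.

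This path has length $\|x\|_1+V(w)$ and uses the $p$ open cells of $w$. Hence $G_\epsilon(x)\ge p-V(w)$.
\end{proof}

The constant in the theorems will be
\begin{equation}\label{e:C}
C=\sup_{\delta\in(0,1),\ x\in\cH}\ \frac{\E[S_\delta(x)]}{\gamma(x)\,\rho(\delta)^{1/d_1}}.
\end{equation}
It depends only on $(d_1,d_2)$ and on the model. It is positive: for $x=2(e_1+\dots+e_{d_1})$, an open vertex or horizontal edge based at $x/2$ is a chain of score $1$. Its finiteness is proved in Section \ref{s:end}.

\subsubsection{Link with the original model}\label{s:link}

Fix $x\in\cH$. Times are integers, so some path from $0$ to $x$ is optimal, and after erasing loops it is self-avoiding. Let $\pi$ be the first optimal self-avoiding path in a fixed enumeration of all paths. Let $w=(w(1),\dots,w(p))$ list, in order, the open cells that $\pi$ uses. These cells are distinct. In terms of the increments of $w$, define the \emph{backward displacement} and the \emph{number of ties} by
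\[
D=\sum_{i=1}^{p+1}\sum_{j\le d_1}\big(u(i)_j\big)^-,\qquad
N_\epsilon(x)=\sum_{i=1}^{p+1}\sum_{j\le d_1}\ind_{\{u(i)_j=0\}}.
\]
The path $\pi$ visits $y(0),\dots,y(p+1)$ in this order. So it makes at least $\sum_i\sum_{j\le d_1}|u(i)_j|=\|x\|_1+2D$ horizontal steps. Its vertical steps form a tour of $w$, so there are at least $V(w)$ of them. Therefore
\begin{equation}\label{e:key}
G_\epsilon(x)\le p-V(w)-2D.
\end{equation}

\begin{lemma}\label{l:delete}
For all $x\in\cH$, $G_\epsilon(x)\le S_\epsilon(x)+N_\epsilon(x)$.
\end{lemma}

\begin{proof}
To any sequence of open cells attach the non-negative integer
\[
B=\sum_i\sum_{j\le d_1}\big(1-u(i)_j\big)^+,
\]
which vanishes exactly when the sequence is a chain to $x$. We claim that if $B>0$, then deleting a suitable cell lowers $B$ by at least $1$.

Indeed, some increment $u$ then has a horizontal coordinate $u_j\le0$. The sequence is not empty, since $0\prec x$. So at least one end of this increment is the base of a cell of the sequence. Deleting that cell replaces $u$ and an adjacent increment $u'$ by $u+u'$, and leaves the other increments unchanged. For all integers $m,m'$,
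\[
(1-m-m')^+\le m^-+(1-m')^+=(1-m)^++(1-m')^+-\ind_{\{m\le0\}}.
\]
Applying this to each horizontal coordinate of $u$ and $u'$ proves the claim.

It follows that $w$ becomes a chain after at most $B(w)$ deletions. These do not increase $V$, so $S_\epsilon(x)\ge p-B(w)-V(w)$. Every integer $m$ satisfies $(1-m)^+\le2m^-+\ind_{\{m=0\}}$, so $B(w)\le2D+N_\epsilon(x)$. We conclude by \eqref{e:key}.
\end{proof}

The next lemma controls the gain and the ties together. It is proved in Section \ref{s:series}.

\begin{lemma}\label{l:series}
Let $\lambda=(2d\,3^{d+1}\epsilon)^{1/d_1}$, and suppose that $\epsilon$ is small enough for $\lambda<1$. Then for all $x\in\cH$,
\[
\E[G_\epsilon(x)]+\log(1/\lambda)\,\E[N_\epsilon(x)]\le\lambda\|x\|_1+\log(1/\epsilon).
\]
\end{lemma}

\subsection{A change of scale}

\begin{lemma}\label{l:scale}
For all $\delta\in(0,1)$ and $x\in\cH$,
\[
\liminf_{\epsilon\to0}\frac{g_\epsilon(z)}{\epsilon^{1/d_1}}\ge\gamma(z)\,\frac{\E[S_\delta(x)]}{\gamma(x)\,\rho(\delta)^{1/d_1}}.
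\]
\end{lemma}

\begin{proof}
We use blocks with horizontal sides $a_1,\dots,a_{d_1}$, chosen as follows:
\[
t=\frac{\gamma(x)}{\gamma(z)}\Big(\frac{\rho(\delta)}{\rho(\epsilon)}\Big)^{1/d_1},\qquad
a_j=\Big\lceil\frac{tz_j}{x_j}\Big\rceil,\qquad
x'=(a_1x_1,\dots,a_{d_1}x_{d_1},0,\dots,0).
\]
Their volume $A=a_1\cdots a_{d_1}$ is at least $\rho(\delta)/\rho(\epsilon)$. Define
\[
\psi(y)=\big(\lfloor y_1/a_1\rfloor,\dots,\lfloor y_{d_1}/a_{d_1}\rfloor,\,y_{d_1+1},\dots,y_d\big),
\]
and let $\psi$ send the edge $\{y,y+e_l\}$ to the edge $\{\psi(y),\psi(y)+e_l\}$. Every cell has exactly $A$ preimages, and they all have the same shadow as that cell.

Given a configuration of density $\epsilon$, form a coarse configuration by opening each cell that has an open preimage. Coarse cells are open independently, with probability $1-(1-\epsilon)^A\ge\delta$. Take a coarse chain to $x$ and choose an open preimage of each of its cells. We have $\psi(0)=0$ and $\psi(x')=x$, and $\psi(y)\prec\psi(y')$ implies $y\prec y'$. So the preimages form a chain to $x'$, and its score is the same. Since opening more cells cannot decrease $S$, this and Lemma \ref{l:easy} give
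\[
\E[G_\epsilon(x')]\ge\E[S_\epsilon(x')]\ge\E[S_\delta(x)].
\]

Let $c=\max_{j\le d_1}x_j/z_j$, so that $x'\le(t+c)z$ coordinatewise. For $q=\lfloor n/(t+c)\rfloor$ we then have $qx'\le\lfloor nz\rfloor$ coordinatewise. Travel from $0$ to $\lfloor nz\rfloor$ through $x',2x',\dots,qx'$. The triangle inequality and translation invariance give $\E[G_\epsilon(\lfloor nz\rfloor)]\ge q\,\E[G_\epsilon(x')]$. Hence
\[
g_\epsilon(z)\ge\frac{\E[S_\delta(x)]}{t+c}.
\]
As $\epsilon\to0$, the number $c$ stays fixed and $\epsilon^{1/d_1}t\to\gamma(x)\rho(\delta)^{1/d_1}/\gamma(z)$. The lemma follows.
\end{proof}

\subsection{Proof of the theorems}\label{s:end}

Taking the supremum over $\delta$ and $x$ in Lemma \ref{l:scale}, we get
\[
\liminf_{\epsilon\to0}\frac{g_\epsilon(z)}{\epsilon^{1/d_1}}\ge C\gamma(z).
\]
Lemma \ref{l:series} gives $g_\epsilon(z)\le\lambda\|z\|_1$ for small $\epsilon$, and $\lambda$ is a constant multiple of $\epsilon^{1/d_1}$. So $C$ is finite.

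For the converse, combine Lemma \ref{l:delete}, the definition \eqref{e:C} of $C$, and Lemma \ref{l:series}. For small $\epsilon$ and all $x\in\cH$,
\[
\E[G_\epsilon(x)]\le\E[S_\epsilon(x)]+\E[N_\epsilon(x)]
\le C\gamma(x)\rho(\epsilon)^{1/d_1}+\frac{\lambda\|x\|_1+\log(1/\epsilon)}{\log(1/\lambda)}.
\]
Take $x=\lfloor nz\rfloor$, which lies in $\cH$ for large $n$. Dividing by $n$ and letting $n\to\infty$, we obtain
\[
g_\epsilon(z)\le C\gamma(z)\rho(\epsilon)^{1/d_1}+\frac{\lambda\|z\|_1}{\log(1/\lambda)}
=C\gamma(z)\epsilon^{1/d_1}+O\Big(\frac{\epsilon^{1/d_1}}{\log(1/\epsilon)}\Big).
\]
Thus $g_\epsilon(z)/\epsilon^{1/d_1}\to C\gamma(z)$. This proves Theorems \ref{t:bond} and \ref{t:site}, with $\bC(d_1,d_2)$ and $C(d_1,d_2)$ given by \eqref{e:C} in the bond and site model respectively. \qed

\subsection{Proof of Lemma \ref{l:series}}\label{s:series}

Keep the notation of Section \ref{s:link}. The horizontal coordinates of all the increments add up to $\|x\|_1$. Since $\lambda<1$, we also have $2m^-+\lambda m\ge\lambda|m|$ for every $m$. So \eqref{e:key} and \eqref{e:V} yield
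\[
G_\epsilon(x)-\lambda\|x\|_1\le p-\sum_{i=1}^{p+1}\Big(\lambda\sum_{j\le d_1}|u(i)_j|+\sum_{j>d_1}|u(i)_j|\Big).
\]
Exponentiate, and give each tie the weight $1/\lambda$:
\begin{equation}\label{e:product}
\e^{G_\epsilon(x)-\lambda\|x\|_1}\,\lambda^{-N_\epsilon(x)}\le\e^p\prod_{i=1}^{p+1}\phi(u(i)),
\qquad
\phi(u)=\prod_{j\le d_1}\lambda^{-\ind_{\{u_j=0\}}}\e^{-\lambda|u_j|}\prod_{j>d_1}\e^{-|u_j|}.
\end{equation}
This weight costs only a constant factor, because the sum over one horizontal coordinate is of order $1/\lambda$ anyway:
\[
\sum_{m\in\Z}\lambda^{-\ind_{\{m=0\}}}\e^{-\lambda|m|}=\frac1\lambda+\frac2{\e^\lambda-1}\le\frac3\lambda.
\]
Likewise $\sum_{m\in\Z}\e^{-|m|}\le3$. Hence
\[
\Phi:=\sum_{u\in\Z^d}\phi(u)\le3^d\lambda^{-d_1}=\frac1{6d\epsilon}.
\]
Now bound the right-hand side of the inequality in \eqref{e:product} by its sum over all finite sequences of distinct open cells. A given sequence of $p$ distinct cells is open with probability $\epsilon^p$, and at most $d^p$ sequences have given increments. Since $\e d\epsilon\Phi\le1/2$,
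\[
\E\Big[\e^{G_\epsilon(x)-\lambda\|x\|_1}\,\lambda^{-N_\epsilon(x)}\Big]\le\sum_{p\ge0}(\e d\epsilon)^p\,\Phi^{p+1}\le2\Phi\le\frac1\epsilon.
\]
The lemma follows by Jensen's inequality. \qed

\section{Proof of Proposition \ref{p:constants}}\label{s:constants}

The arguments of this section are those of \cite{BGT}, adapted to formula \eqref{e:C}. We write $\bS$ and $S$ for the best scores in the bond and site models.

\paragraph{Comparison of the constants.}
Let $k\in\{d_1,d\}$. Given a bond configuration of density $\delta$, open the vertex $y$ when at least one of the edges $\{y,y+e_l\}$, $l\le k$, is open. This gives a site configuration whose density $\delta'$ satisfies $\rho(\delta')=k\rho(\delta)$. The map $\delta\mapsto\delta'$ is a bijection of $(0,1)$.

If $k=d_1$, each site chain lifts to a chain of horizontal edges with the same shadows, so $\bS_\delta(x)\ge S_{\delta'}(x)$. If $k=d$, the bases of a bond chain form a site chain with no larger $V$, so $\bS_\delta(x)\le S_{\delta'}(x)$. Inserting these two inequalities in \eqref{e:C} gives the stated bounds.

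\paragraph{The value of $C(2,0)$.}
Take a Poisson process of unit intensity on $\R^2$. Let $L(r)$ be the largest number of its points in $[0,r)^2$ that form a sequence increasing in both coordinates. We use the solution of Ulam's problem \cite{Hammersley,LS,VK}, see also \cite{AD}, in the form
\[
\sup_{r>0}\frac{\E[L(r)]}r=\lim_{r\to\infty}\frac{\E[L(r)]}r=2.
\]
By scaling, the law of $L(r)$ is unchanged if the square is replaced by a rectangle of the same area with sides parallel to the axes.

For $h>0$, open the vertex $y\in\Z^2$ when the square $hy+[0,h)^2$ contains a Poisson point. The resulting density $\delta$ satisfies $\rho(\delta)=h^2$. A chain to $x$ gives an increasing sequence of as many Poisson points in $[0,hx_1)\times[0,hx_2)$. So $\E[S_\delta(x)]\le\E[L(h\gamma(x))]\le2h\gamma(x)$, and $C(2,0)\le2$.

Conversely, fix $r$ and take $h=r/n$ and $x=(n,n)$. Almost surely, for all large $n$, the Poisson points of $[0,r)^2$ lie in distinct rows and distinct columns of the grid, none of which has index $0$. Then $S_\delta(x)\ge L(r)$. By \eqref{e:C}, $\E[S_\delta(x)]\le C(2,0)\,r$ for every $n$, so Fatou's lemma gives $\E[L(r)]\le C(2,0)\,r$. Hence $C(2,0)\ge2$. \qed

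\end{document}
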